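\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathcal R}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}

\title[Rhaly operators: a short proof]
{A short proof of the classification of Rhaly operators between
Dirichlet-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\R_{(\eta)}\) be a Rhaly operator whose symbol
\(\sum_{n\ge0}\eta_nz^n\) is holomorphic in the unit disc. For all
\(1<p,q<\infty\) and \(\alpha,\beta>-1\), Shi recently determined when
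\(\R_{(\eta)}:\mathcal D^p_\alpha\to\mathcal D^q_\beta\) is bounded or
compact, and found its norm and essential norm up to constants. We give
a short proof of this classification in full. Multiplication by a
Dirichlet kernel yields the basic estimate for a dyadic block. After the
blocks are regrouped, one argument covers \(\alpha=p-2\) and
\(\alpha>p-2\), with no weighted Hardy inequality and no multiplier
theorem. All assertions about compactness and essential norms then
follow from the estimate of the operator norm.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Fix a function \(F(z)=\sum_{n\ge0}\eta_nz^n\) in \(\Hol(\D)\), the space
of holomorphic functions on the unit disc. The Rhaly operator
\(\R=\R_{(\eta)}\) with symbol \(F\) sends
\(f(z)=\sum_{k\ge0}a_kz^k\in\Hol(\D)\) to
\[
        \R f(z)=\sum_{n\ge0}\eta_n(a_0+\dots+a_n)z^n .
\]
This is the Hadamard product of \(F\) and \(f(z)/(1-z)\), so it is
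holomorphic in \(\D\). The choice \(\eta_n=1/(n+1)\) gives the Ces\`aro
operator, and the moments of a measure \(\mu\) on \([0,1)\) give the
Ces\`aro-type operator \(C_\mu\). For the underlying matrices, see
Leibowitz \cite{Leibowitz} and Rhaly \cite{Rhaly}.

Throughout, \(1<p,q<\infty\) and \(\alpha,\beta>-1\). The weighted
Bergman space \(A^p_\alpha\) and the Dirichlet-type space
\(\mathcal D^p_\alpha\) are the subspaces of \(\Hol(\D)\) defined by the
norms
\[
        \|f\|_{A^p_\alpha}^p
        =\frac{\alpha+1}{\pi}\int_\D|f(z)|^p(1-|z|^2)^\alpha\,dx\,dy,
        \qquad
        \|f\|_{\mathcal D^p_\alpha}^p=|f(0)|^p+\|f'\|_{A^p_\alpha}^p .
\]
The symbols will lie in Besov spaces \(B^s_{q,u}\), in truncated Besov
spaces \(T^b_uB^s_{q,q}\), or in their little versions
\(b^s_{q,\infty}\) and \(t^b_\infty B^s_{q,q}\). These are defined in
Subsection~\ref{subsec:besov}.

Siskakis \cite{Siskakis1987,Siskakis1996} treated the Ces\`aro operator
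on Hardy and Bergman spaces. For positive measures, \(C_\mu\) was
considered on these spaces by Galanopoulos, Girela and Merch\'an
\cite{GGM}, between the spaces \(\mathcal D^2_\alpha\) by Jin and Tang
\cite{JinTang}, and between mixed norm spaces by Blasco and Mas
\cite{BlascoMas}.

For general complex symbols, Bao, Guo, Sun and Wang \cite{BGSW} settled
the case of the classical Dirichlet space, and Blasco, Galanopoulos and
Girela the case \(p=q=2\) (see the account in \cite[Section~1]{GG}).
Galanopoulos and Girela \cite[Theorems~3 and~4]{GG} covered certain
pairs of Bergman spaces and part of the range \(p=q\), \(\alpha>p-2\).
Shi \cite{Shi} then solved the problem for all parameters. To our
knowledge, the proof in \cite{Shi} is the only one available in this
generality, and the purpose of this note is to give a simpler one.

We keep most of the notation of \cite{Shi}. The dyadic blocks of \(f\)
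are \(\Delta_jf=\sum_{n\in I_j}\widehat f(n)z^n\), where \(I_0=\{0,1\}\)
and \(I_j=\{n:2^j\le n<2^{j+1}\}\) for \(j\ge1\). The norm of \(H^t\) is
\(\|\cdot\|_t\), and \(t'\) is the exponent conjugate to \(t\). Define
\(\sigma\in\mathbb R\) and \(r\in(q,\infty]\) by
\[
        \sigma=1-\frac{\beta+1}{q},
        \qquad
        \frac1r=\max\Bigl\{\frac1q-\frac1p,\,0\Bigr\}.
\]
We always regard \(\R\) as acting from \(\mathcal D^p_\alpha\) to
\(\mathcal D^q_\beta\), with norm \(\|\R\|\) and essential norm
\(\|\R\|_e\). Constants implicit in \(\lesssim\) and \(\asymp\) depend
only on \(p,q,\alpha,\beta\). Norms may be infinite, so a statement
\(\|\R\|\asymp A\) includes the assertion that \(\R\) is bounded exactly
when \(A<\infty\). Our upper bounds hold for every \(f\) and our test
functions are polynomials. It therefore makes no difference if \(\R\) is
first defined on polynomials and then extended by continuity, as in
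\cite{Shi}.

Shi's classification consists of the next three theorems
\cite[Theorems~1.1--1.3]{Shi}.

\begin{theorem}
\label{thm:below}
Suppose that \(-1<\alpha<p-2\). Then
\[
        \|\R\|\asymp\|F\|_{\mathcal D^q_\beta}
        \asymp\|F\|_{B^\sigma_{q,q}},
\]
and \(\R\) is compact whenever it is bounded.
\end{theorem}

The critical case involves the numbers
\(w_j=2^{j\sigma q}\|\Delta_jF\|_q^q\), their tails
\(W_J=\sum_{j\ge J}w_j\), and
\[
        \tau_J=(J+1)^{1/p'}W_J^{1/q},
        \qquad
        d_k=2^{k/p'}\Biggl(\sum_{j=2^k-1}^{2^{k+1}-2}w_j\Biggr)^{1/q}
        \qquad(J,k\ge0).
\]

\begin{theorem}
\label{thm:critical}
Suppose that \(\alpha=p-2\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For \(q<p\),
\[
        \|\R\|
        \asymp\Biggl(\sum_{J\ge0}(J+1)^{r/q'}W_J^{r/q}\Biggr)^{1/r}
        \asymp\|F\|_{T_r^{1/p'}B^\sigma_{q,q}},
\]
and \(\R\) is compact whenever it is bounded.

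\item For \(p\le q\),
\[
        \|\R\|\asymp\sup_{J\ge0}\tau_J
        \asymp\|F\|_{T_\infty^{1/p'}B^\sigma_{q,q}}.
\]
Compactness of \(\R\) is equivalent to \(\tau_J\to0\), and also to
\(F\in t_\infty^{1/p'}B^\sigma_{q,q}\). For bounded \(\R\),
\[
        \|\R\|_e
        \asymp\dist_{T_\infty^{1/p'}B^\sigma_{q,q}}
              \bigl(F,t_\infty^{1/p'}B^\sigma_{q,q}\bigr)
        =\limsup_{k\to\infty}d_k
        \asymp\limsup_{J\to\infty}\tau_J .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:above}
Suppose that \(\alpha>p-2\), and let \(s=(\alpha+2)/p-(\beta+1)/q\).
Then
\[
        \|\R\|
        \asymp\bigl\|(2^{js}\|\Delta_jF\|_q)_{j\ge0}\bigr\|_{\ell^r}
        =\|F\|_{B^s_{q,r}}.
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For \(q<p\), the operator \(\R\) is compact whenever it is
bounded.

\item For \(p\le q\), compactness of \(\R\) is equivalent to
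\(2^{js}\|\Delta_jF\|_q\to0\), and also to \(F\in b^s_{q,\infty}\). For
bounded \(\R\),
\[
        \|\R\|_e
        \asymp\dist_{B^s_{q,\infty}}\bigl(F,b^s_{q,\infty}\bigr)
        =\limsup_{j\to\infty}2^{js}\|\Delta_jF\|_q .
\]
\end{enumerate}
\end{theorem}

In \cite{Shi}, each of the three ranges of \(\alpha\) has its own
arguments for boundedness and for compactness. Our proof differs in
three respects.

First, the partial sums of the coefficients of \(\Delta_jf\) are Taylor
coefficients of the product of \(\Delta_jf\) with a Dirichlet kernel.
The estimate for \(\Delta_j\R f\) thus reduces to the inequalities of
H\"older and Young. This replaces the bilinear estimate
\cite[Lemma~2.14]{Shi} and the bounded variation multiplier theorem on
which it rests.

Second, and mainly, the critical case needs no argument of its own. For
\(\alpha>p-2\), the norm of the functional \(f\mapsto f(1)\) on the
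\(k\)th dyadic block grows geometrically with \(k\). For \(\alpha=p-2\)
the same is true on the \(k\)th \emph{group} of blocks, if that group
contains \(2^k\) of them. A single proof then gives both the Besov and
the truncated Besov criterion. We need neither the three weighted Hardy
inequalities \cite[Lemmas~2.15--2.17]{Shi}, the last of which is deduced
from the known criterion for \(q<p\) (see \cite{Bennett}), nor the
multipliers used for necessity in \cite[Section~4]{Shi}.

Third, deleting the first rows of a Rhaly matrix leaves a Rhaly matrix.
Hence the two-sided norm estimate gives both bounds for the essential
norm in all cases at once, without weakly null sequences.

Several ingredients come from earlier work. The splitting of
\(\Delta_j\R f\) into two terms, the statement of Lemma~\ref{lem:block},
and the comparison of tails in Lemma~\ref{lem:tails} are taken from
\cite{Shi}. So are the block averages used as test functions, and the
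scheme of a geometric convolution followed by tests on alternating
blocks, which appears in \cite[Section~5]{Shi} for \(\alpha>p-2\).
Estimates of the Hadamard product with \(f(z)/(1-z)\) by H\"older's and
Young's inequalities on circles \(|z|=\rho\) occur in
\cite{BlascoMas,GG}; we apply this idea to one block at a time. The
regrouping is an instance of the blocking technique for Hardy's
inequality \cite{GrosseErdmann}. Truncation of the symbol is used to
prove sufficient conditions for compactness in \cite{GG,Shi}, and
formula \eqref{eq:essential} below is standard.

Section~\ref{sec:preliminaries} contains the norm equivalences, the
block estimate and the lemma on essential norms.
Theorem~\ref{thm:below} is proved in Section~\ref{sec:below}, and
Theorems~\ref{thm:critical} and~\ref{thm:above} are proved together in
Section~\ref{sec:above}. No result of \cite{Shi} is assumed. We refer to
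that paper for the applications of the classification and for its
separate counterexample on \(H^p\).

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Dyadic decompositions and norm equivalences}

We quote two classical facts, both of which are also used in \cite{Shi}.
The first is the dyadic form of the Bergman norm \cite{MP} (see also
\cite{BKV}): for \(1<p<\infty\), \(\alpha>-1\) and \(g\in\Hol(\D)\),
\begin{equation}
\label{eq:bergman}
        \|g\|_{A^p_\alpha}^p
        \asymp\sum_{j\ge0}2^{-j(\alpha+1)}\|\Delta_jg\|_p^p .
\end{equation}
The second is Bernstein's inequality \cite[Chapter~X]{Zygmund}:
\(\|P'\|_p\le n\|P\|_p\) for every polynomial \(P\) of degree at most
\(n\). They have the following well-known consequence.

\begin{proposition}
\label{prop:dyadic}
For \(f\in\Hol(\D)\),
\[
        \|f\|_{\mathcal D^p_\alpha}^p
        \asymp\sum_{j\ge0}2^{j(p-\alpha-1)}\|\Delta_jf\|_p^p .
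\]
\end{proposition}

\begin{proof}
Let \(g=zf'\). Since integral means increase with the radius,
\(\|g\|_{A^p_\alpha}\asymp\|f'\|_{A^p_\alpha}\). For \(j\ge1\),
Bernstein's inequality gives
\(\|\Delta_jg\|_p\le2^{j+1}\|\Delta_jf\|_p\). Conversely,
\(\Delta_jf(z)=\int_0^1\Delta_jg(\rho z)\,d\rho/\rho\) and \(\Delta_jg\)
is divisible by \(z^{2^j}\), so
\[
        \|\Delta_jf\|_p
        \le\|\Delta_jg\|_p\int_0^1\rho^{2^j-1}\,d\rho
        =2^{-j}\|\Delta_jg\|_p .
\]
Finally, \(\Delta_0g=\widehat f(1)z\), so
\(|f(0)|^p+\|\Delta_0g\|_p^p\asymp\|\Delta_0f\|_p^p\). Now apply
\eqref{eq:bergman} to \(g\).
\end{proof}

\subsection{Analytic Besov and truncated Besov spaces}
\label{subsec:besov}

For \(s\in\mathbb R\), \(b>0\) and \(1\le u\le\infty\), the spaces
\(B^s_{q,u}\) and \(T^b_uB^s_{q,q}\) are the subspaces of \(\Hol(\D)\)
defined by the norms
\begin{align*}
        \|g\|_{B^s_{q,u}}
        &=\bigl\|(2^{js}\|\Delta_jg\|_q)_{j\ge0}\bigr\|_{\ell^u},\\
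        \|g\|_{T^b_uB^s_{q,q}}
        &=\Biggl\|\Biggl(2^{kb}\Biggl(\sum_{j=2^k-1}^{2^{k+1}-2}
          2^{jsq}\|\Delta_jg\|_q^q\Biggr)^{1/q}\Biggr)_{k\ge0}
          \Biggr\|_{\ell^u}.
\end{align*}
The second scale is Shi's analytic version of the spaces of Dom\'inguez
and Tikhonov \cite{DT}. Let \(\mathcal P\) be the set of polynomials.
Its closures in \(B^s_{q,\infty}\) and \(T^b_\infty B^s_{q,q}\) are
denoted by \(b^s_{q,\infty}\) and \(t^b_\infty B^s_{q,q}\).

Let \(Z\) be \(B^s_{q,u}\) or \(T^b_uB^s_{q,q}\), and let
\(Q_N=\Delta_0+\dots+\Delta_N\). The map \(\Id-Q_N\) only deletes
blocks. It is therefore a contraction on \(Z\), and it annihilates any
given polynomial once \(N\) is large. Since also \(Q_Ng\in\mathcal P\),
we have
\begin{equation}
\label{eq:distance}
        \dist_Z(g,\mathcal P)=\lim_{N\to\infty}\|g-Q_Ng\|_Z ,
        \qquad g\in Z .
\end{equation}
Taking \(N=2^{k+1}-2\) and letting \(k\to\infty\) evaluates this limit.
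If \((c_k)\) is the sequence whose \(\ell^u\) norm defines \(\|g\|_Z\),
then
\begin{equation}
\label{eq:distance-value}
        \dist_Z(g,\mathcal P)=
        \begin{cases}
        0,&u<\infty,\\
        \limsup_{k\to\infty}c_k,&u=\infty .
        \end{cases}
\end{equation}

By definition, \(\|F\|_{T_r^{1/p'}B^\sigma_{q,q}}=\|(d_k)\|_{\ell^r}\).
The next lemma serves only to express this norm through the tails
\(W_J\).

\begin{lemma}
\label{lem:tails}
We have \(\sup_J\tau_J\asymp\sup_kd_k\) and
\(\limsup_J\tau_J\asymp\limsup_kd_k\). If \(q<p\), then also
\[
        \sum_{J\ge0}(J+1)^{r/q'}W_J^{r/q}\asymp\sum_{k\ge0}d_k^r .
\]
\end{lemma}

\begin{proof}
Clearly \(d_0\le\tau_0\). If \(2^k\le J+1<2^{k+1}\), then
\[
        2^{-(k+1)/p'}d_{k+1}\le W_J^{1/q}\le\sum_{l\ge k}2^{-l/p'}d_l ,
\]
and hence
\begin{equation}
\label{eq:tails}
        \tfrac12d_{k+1}\le\tau_J\le2\sum_{i\ge0}2^{-i/p'}d_{k+i}.
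\end{equation}
This proves the first two assertions. If \(q<p\), then
\(r/q'=r/p'-1\), so the sum over \(J\) in the statement equals
\(\sum_J\tau_J^r/(J+1)\). On each range \(2^k\le J+1<2^{k+1}\), the
weights \(1/(J+1)\) add up to a number in \([1/2,1]\). The last
assertion now follows from \eqref{eq:tails} and the triangle inequality
in \(\ell^r\).
\end{proof}

\subsection{The block estimate and essential norms}

Put
\[
        \delta=\frac{\alpha+2}{p}-1,
        \qquad
        X=B^{1/p-\delta}_{p,p},
        \qquad
        Y=B^\sigma_{q,q}.
\]
The three theorems correspond to \(\delta<0\), \(\delta=0\) and
\(\delta>0\). By Proposition~\ref{prop:dyadic},
\(X=\mathcal D^p_\alpha\) and \(Y=\mathcal D^q_\beta\) with equivalent
norms. From now on we compute \(\|\R\|\) and \(\|\R\|_e\) with the norms
of \(X\) and \(Y\), which satisfy
\begin{equation}
\label{eq:sums}
        \|f\|_X^p=\sum_{j\ge0}\|\Delta_jf\|_X^p,
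        \qquad
        \|g\|_Y^q=\sum_{j\ge0}\|\Delta_jg\|_Y^q .
\end{equation}
Since \(\R1=F\) and \(\|1\|_X=1\), we always have
\begin{equation}
\label{eq:test-one}
        \|F\|_Y\le\|\R\| .
\end{equation}

Let \(D_N(z)=1+z+\dots+z^{N-1}\). The bound
\(|D_N(e^{i\theta})|\le\min\{N,\pi/|\theta|\}\) for \(|\theta|\le\pi\)
gives
\begin{equation}
\label{eq:kernel}
        \|D_N\|_{p'}\lesssim N^{1/p},
        \qquad
        \|D_N\|_p\lesssim N^{1/p'} .
\end{equation}

\begin{lemma}
\label{lem:block}
For \(f\in\Hol(\D)\) and \(j\ge0\),
\[
        \|\Delta_j\R f\|_Y
        \lesssim\|\Delta_jF\|_Y\sum_{m\le j}2^{m\delta}\|\Delta_mf\|_X .
\]
\end{lemma}

\begin{proof}
Let \(g_m=D_{|I_m|}\cdot\Delta_mf\). By H\"older's inequality and
\eqref{eq:kernel},
\[
        \|g_m\|_1\lesssim2^{m/p}\|\Delta_mf\|_p
        =2^{m\delta}\|\Delta_mf\|_X .
\]
Multiplying out, we find that
\[
        \widehat{g_m}(n)=\sum_{i\in I_m,\ i\le n}\widehat f(i)
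        \qquad\text{for }n\in I_m .
\]
The choice \(n=\max I_m\) gives \(|(\Delta_mf)(1)|\le\|g_m\|_1\). The
same formula with \(m=j\) gives
\[
        \Delta_j\R f
        =\Bigl(\sum_{m<j}(\Delta_mf)(1)\Bigr)\Delta_jF+g_j*\Delta_jF ,
\]
where \(*\) is convolution on the unit circle, which multiplies Taylor
coefficients termwise. By Young's inequality,
\(\|\Delta_j\R f\|_q\le\|\Delta_jF\|_q\sum_{m\le j}\|g_m\|_1\). It
remains to multiply by \(2^{j\sigma}\).
\end{proof}

\begin{lemma}
\label{lem:essential}
Let \(Z\) be one of the spaces \(B^s_{q,u}\), \(T^b_uB^s_{q,q}\), and
suppose that \(\|\R\|\asymp\|F\|_Z\) for all symbols \(F\in\Hol(\D)\).
Then
\[
        \|\R\|_e\asymp\dist_Z(F,\mathcal P),\qquad F\in Z .
\]
In particular, \(\R\) is compact if and only if \(F\) lies in the
closure of \(\mathcal P\) in \(Z\).
\end{lemma}

\begin{proof}
Let \(F\in Z\). As \(Q_N\R\) has finite rank,
\(\|\R\|_e\le\|(\Id-Q_N)\R\|\). For compact \(K:X\to Y\),
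\[
        \|(\Id-Q_N)\R\|\le\|\R-K\|+\|(\Id-Q_N)K\| .
\]
The contractions \(\Id-Q_N\) tend to zero pointwise on \(Y\), hence
uniformly on compact sets, so the last term tends to zero. Thus
\begin{equation}
\label{eq:essential}
        \|\R\|_e=\lim_{N\to\infty}\|(\Id-Q_N)\R\| .
\end{equation}
But \((\Id-Q_N)\R\) is the Rhaly operator with symbol \(F-Q_NF\), so its
norm is comparable to \(\|F-Q_NF\|_Z\). Now use \eqref{eq:distance}.
\end{proof}

\section{The case
\texorpdfstring{\(-1<\alpha<p-2\)}{-1 < alpha < p - 2}}
\label{sec:below}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Here \(\delta<0\), so H\"older's inequality gives
\(\sum_m2^{m\delta}\|\Delta_mf\|_X\lesssim\|f\|_X\). By
Lemma~\ref{lem:block} and \eqref{eq:sums},
\(\|\R f\|_Y\lesssim\|F\|_Y\|f\|_X\). Together with
\eqref{eq:test-one}, this shows that \(\|\R\|\asymp\|F\|_Y\).
Compactness follows from Lemma~\ref{lem:essential} with \(Z=Y\) and from
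\eqref{eq:distance-value}.
\end{proof}

\section{The case
\texorpdfstring{\(\alpha\ge p-2\)}{alpha >= p - 2}}
\label{sec:above}

Now \(\delta\ge0\). Divide the indices \(j\ge0\) into consecutive
intervals \(E_0,E_1,\dots\) and choose \(\gamma>0\) as follows:
\[
\begin{array}{lll}
        E_k=\{k\},&\gamma=\delta,&\text{if }\delta>0,\\[1mm]
        E_k=\{2^k-1,\dots,2^{k+1}-2\},\quad&\gamma=1/p',\quad
        &\text{if }\delta=0 .
\end{array}
\]
In both cases
\begin{equation}
\label{eq:grouping}
        2^{j\delta}|E_k|^{1/p'}=2^{k\gamma}
        \qquad\text{for }j\in E_k .
\end{equation}
Put \(P_k=\sum_{j\in E_k}\Delta_j\). The identities \eqref{eq:sums}
remain true with the \(P_k\) in place of the \(\Delta_j\).

\begin{proposition}
\label{prop:norm}
Let \(c_k=2^{k\gamma}\|P_kF\|_Y\). Then
\(\|\R\|\asymp\|(c_k)\|_{\ell^r}\).
\end{proposition}

\begin{proof}
\emph{Upper bound.} Let \(f\in X\). By \eqref{eq:grouping} and
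H\"older's inequality,
\[
        \sum_{m\in E_l}2^{m\delta}\|\Delta_mf\|_X
        \le2^{l\gamma}\|P_lf\|_X .
\]
Insert this in Lemma~\ref{lem:block} and take the \(\ell^q\) norm over
\(j\in E_k\). We obtain
\[
        \|P_k\R f\|_Y\lesssim c_ky_k,
        \qquad\text{where}\quad
        y_k=\sum_{l\le k}2^{-(k-l)\gamma}\|P_lf\|_X .
\]
The sequence \((y_k)\) is the convolution of \((\|P_lf\|_X)\) with a
summable geometric sequence, so \(\|(y_k)\|_{\ell^p}\lesssim\|f\|_X\).
Using H\"older's inequality if \(q<p\), and the inclusion
\(\ell^p\subset\ell^q\) if \(p\le q\), we conclude that
\[
        \|\R f\|_Y\lesssim\|(c_ky_k)\|_{\ell^q}
        \le\|(c_k)\|_{\ell^r}\|(y_k)\|_{\ell^p}
        \lesssim\|(c_k)\|_{\ell^r}\|f\|_X .
\]

\emph{Lower bound.} Consider the averages
\[
        \phi_j=\frac1{|I_j|}\sum_{n\in I_j}z^n,
        \qquad
        h_k=\frac1{|E_k|}\sum_{j\in E_k}\phi_j .
\]
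By \eqref{eq:kernel}, \(\|\phi_j\|_p\lesssim2^{-j/p}\). Hence, by
\eqref{eq:grouping},
\(\|\phi_j\|_X\lesssim2^{-j\delta}=2^{-k\gamma}|E_k|^{1/p'}\) for
\(j\in E_k\). In view of \eqref{eq:sums}, we have
\[
        P_kh_k=h_k,\qquad h_k(1)=1,\qquad\|h_k\|_X\lesssim2^{-k\gamma}.
\]

Let \(S\) be a finite set of positive integers of the same parity, and
let \(x_k\ge0\) for \(k\in S\). The polynomial
\[
        f=\sum_{k\in S}2^{k\gamma}x_kh_{k-1}
\]
satisfies \(\|f\|_X^p\lesssim\sum_{k\in S}x_k^p\). If \(k\in S\), then
\(k+1\notin S\), so \(P_kf=0\). The partial sums
\(\widehat f(0)+\dots+\widehat f(n)\) are therefore constant for
\(n\in\bigcup_{j\in E_k}I_j\), and
\[
        P_k\R f
        =\Bigl(\sum_{l\in S,\ l\le k}2^{l\gamma}x_l\Bigr)P_kF .
\]
Keeping only the term \(l=k\) gives \(\|P_k\R f\|_Y\ge c_kx_k\), whence
\[
        \Bigl(\sum_{k\in S}c_k^qx_k^q\Bigr)^{1/q}
        \le\|\R f\|_Y
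        \lesssim\|\R\|\Bigl(\sum_{k\in S}x_k^p\Bigr)^{1/p}.
\]
If \(r=\infty\), take \(S=\{k\}\) to get \(c_k\lesssim\|\R\|\) for
\(k\ge1\). If \(r<\infty\), take \(x_k=c_k^{r/p}\). Both sums then equal
\(\sum_{k\in S}c_k^r\), so
\((\sum_{k\in S}c_k^r)^{1/r}\lesssim\|\R\|\), and we let \(S\) exhaust
the even and then the odd positive integers. In either case the
remaining term satisfies \(c_0\le\|F\|_Y\le\|\R\|\) by
\eqref{eq:test-one}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:critical} and~\ref{thm:above}]
If \(\alpha=p-2\), then \(c_k=d_k\), and we put
\(Z=T_r^{1/p'}B^\sigma_{q,q}\). If \(\alpha>p-2\), then
\(\delta+\sigma=s\), so \(c_k=2^{ks}\|\Delta_kF\|_q\), and we put
\(Z=B^s_{q,r}\). In both cases Proposition~\ref{prop:norm} says that
\(\|\R\|\asymp\|F\|_Z\) for every symbol \(F\). For bounded \(\R\),
Lemma~\ref{lem:essential} and \eqref{eq:distance-value} now give
\[
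        \|\R\|_e\asymp\dist_Z(F,\mathcal P)=
        \begin{cases}
        0,&q<p,\\
        \limsup_{k\to\infty}c_k,&p\le q .
        \end{cases}
\]
So for \(q<p\) every bounded \(\R\) is compact. For \(p\le q\), the
distance to \(\mathcal P\) equals the distance to its closure, the
little space. Moreover, each \(c_k\) is finite, so \(c_k\to0\) already
implies \(F\in Z\). Hence compactness of \(\R\), membership of \(F\) in
the little space, and the condition \(c_k\to0\) are equivalent. Finally,
Lemma~\ref{lem:tails} gives the formulations of
Theorem~\ref{thm:critical} in terms of \(W_J\) and \(\tau_J\).
\end{proof}

\end{document}
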